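\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Open question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sT}{\mathsf{T}}

\title[Short proofs for $\ell^p$ relaxation]{Consensus time for asynchronous
$\ell^p$ relaxation: short proofs and degree-free bounds}
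\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J10; Secondary 05C81, 35J92, 90C25}
\keywords{asynchronous consensus, graph $p$-Laplacian, barriers, Young's
inequality, Poincar\'e inequality, trees}

\begin{document}
\raggedbottom

\begin{abstract}
In asynchronous $\ell^p$ relaxation, a random vertex of an $n$-vertex graph
repeatedly adopts the $p$-mean of its neighbors.  Gan \cite{Gan} estimated the
consensus time on boxes, trees, and conductance expanders for $1<p<\infty$,
and bounded it below in terms of the diameter for $p=\infty$.  We give a short,
self-contained proof of all four results, based on three elementary scalar
inequalities.  The shorter argument also proves more.  For every finite $p>1$
it determines the consensus time of every box and every tree within a factor
$O_p(\log n)$, and it removes the maximum degree $\Delta$ from the general
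propagation lower bound, which answers a question of Gan for finite $p$.  At
$p=\infty$ the loss $\Delta$ becomes $\sqrt\Delta$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Asynchronous $\ell^p$ relaxation is a nonlinear averaging process due to Amir,
Nazarov, and Peres \cite{ANP}, who found how slowly it can reach consensus on
the worst graph of a given size.  Gan \cite{Gan} then studied how the consensus
time depends on the graph.  The main result of that paper has four parts, which
concern boxes, trees, conductance expanders, and the endpoint $p=\infty$.

The proof in \cite{Gan} rests on a detailed analysis of one update in terms of
the residual of the $p$-Laplacian, carried out separately below and above
$p=2$.  We show that this analysis can be avoided.  We reprove all four parts,
three of them in a stronger form, without using any result of \cite{Gan} or of
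the other papers cited.

\subsection{The dynamics and global notation}

We keep the notation of \cite{Gan}.  The graph $G=(V,E)$ is finite, simple, and
connected; it has $n\ge2$ vertices, its largest degree is $\Delta$, and its
diameter is $D$.  For a profile $f:V\to\R$, put
\[
 Sf(u)=
 \begin{cases}
 \mathop{\rm argmin}_{y\in\R}\sum_{v\sim u}|y-f(v)|^p,&1<p<\infty,\\[2pt]
 \frac12\bigl(\max_{v\sim u}f(v)+\min_{v\sim u}f(v)\bigr),&p=\infty.
 \end{cases}
\]
Replacing the single value $f(u)$ by $Sf(u)$ gives the profile $f^{\#u}$.  The
process is $f_t=f_{t-1}^{\#u_t}$, where $u_1,u_2,\ldots$ are independent uniform
vertices.  With $\osc(f)=\max f-\min f$, define
\[
 \tau_p(\epsilon;f_0)=\min\{t\ge0:\osc(f_t)\le\epsilon\},\qquad
 \sT_p(G,\epsilon)=\sup_{\lVert f_0\rVert_\infty\le1}\E\tau_p(\epsilon;f_0).
\]
Positive constants $c_p,C_p$ depend only on their subscripts and may change
between occurrences.  Unless we say otherwise, $1<p<\infty$ and
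$0<\epsilon\le1$.

\subsection{Boxes}

For integers $d,L\ge2$, let $[L]^d$ be the nearest-neighbor graph on
$\{0,\ldots,L-1\}^d$, so that $n=L^d$, and put
\[
 U_p(d,L)=
 \begin{cases}
  nd^{1/(p-1)}L^{p/(p-1)},&1<p<2,\\
  ndL^2,&p\ge2.
 \end{cases}
\]
Theorem~\ref{thm:box} states that
\begin{equation}\label{eq:box}
 c_pU_p(d,L)\le\sT_p([L]^d,\epsilon)\le C_pU_p(d,L)\log(n/\epsilon).
\end{equation}
This contains \cite[Theorem~6.3 and Corollary~6.4]{Gan}.  The upper bound there
is the same, and for $p\ne2$ the lower bound is smaller by a factor of up to
$d$.

\subsection{Trees}

Root a tree $G$ at $r$.  Give weight $w_r(u)=1$ to each vertex without
children, and weight
\begin{equation}\label{eq:weight}
 w_r(u)=\Bigl(\sum_{z\text{ child of }u}(w_r(z)+1)^{p-1}\Bigr)^{1/(p-1)}
\end{equation}
to every other vertex.  Let $\delta_r(x)$ be the total weight of the vertices
other than $r$ on the path from $r$ to $x$.  Gan's tree parameter is
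$T_G=\min_r\max_x\delta_r(x)$.  Theorem~\ref{thm:tree} states that
\begin{equation}\label{eq:tree}
 c_pn\max\{T_G,\log n\}\le\sT_p(G,\epsilon)\le C_pnT_G\log(n/\epsilon).
\end{equation}
In \cite[Corollaries~7.5 and~7.7]{Gan}, the left side has $T_G/\Delta$ in place
of $T_G$, and for $p<2$ the right side has a further factor
$\log(en)^{1/(p-1)}$.  By \eqref{eq:tree}, the parameter $T_G$ describes all
trees, whatever their degrees.

\subsection{Conductance expanders}

Write $\vol(A)$ for the sum of the degrees in $A\subseteq V$ and $\partial A$ for
its edge boundary.  The conductance $h(G)$ is the least value of
$|\partial A|/\vol(A)$ over sets with $0<\vol(A)\le\vol(V)/2$.  When
$h(G)\ge h_0>0$, Theorem~\ref{thm:expander} gives
\begin{equation}\label{eq:expander}
 \tfrac14n\log n\le\sT_p(G,\epsilon)\le C_{p,h_0}n\log(n/\epsilon),
\end{equation}
which is \cite[Theorem~8.2]{Gan}.

\subsection{The Lipschitz-learning endpoint}

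For every $G$, Theorem~\ref{thm:endpoint} gives
\begin{equation}\label{eq:endpoint}
 \sT_\infty(G,\epsilon)\ge\frac{nD^2}{16e\sqrt\Delta}.
\end{equation}
The denominator in \cite[Theorem~5.3]{Gan} is $16e\pi^2\Delta$.

\subsection{Common framework and organization}

As in \cite{Gan}, the upper bounds use the energy and its drop at one vertex,
\[
 \cE_p(f)=\sum_{\{u,v\}\in E}|f(u)-f(v)|^p,\qquad
 \cD_p(f,u)=\cE_p(f)-\cE_p(f^{\#u}),
\]
together with the relaxation gap and the Poincar\'e constant,
\[
 \lambda_p(G)=\inf_f\frac{\sum_u\cD_p(f,u)}{\cE_p(f)},\qquad
 \Phi_p(G)=\sup_f\frac{\min_{c\in\R}\sum_u\deg(u)|f(u)-c|^p}{\cE_p(f)}.
\]
Here $f$ ranges over nonconstant profiles.  We also use $\cE_p$ and $\Phi_p$
with $p=1$.  There are three simplifications, one for each part of
Lemma~\ref{lem:scalar}.

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{A trial step.}  The update at $u$ lowers the energy at least as much
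as multiplying $f(u)$ by $1-s$ does.  Summing over $u$ compares $\lambda_p$ with
$\Phi_p$.  This replaces the residual estimates and the case analysis of
\cite[Lemma~4.3 and Theorem~4.4]{Gan}.  The same scalar inequality replaces
Burkholder's inequality on boxes.

\item \emph{Square roots of edge energies.}  In the variables
$|f(u)-f(v)|^{p/2}$, the drop dominates a sum of squares.  The gap of a tree
then follows from H\"older and Cauchy--Schwarz, for all $p$ at once.  This
replaces \cite[Lemmas~7.1--7.3]{Gan} and the three separate arguments, for
$p<2$, $p=2$, and $p>2$, of \cite[Theorem~7.4]{Gan}.

\item \emph{One-sided barriers.}  If $Sb\le b+1$, an exponential of $f_t-b$
obeys a linear inequality, so we can take expectations instead of counting
chains of updates.  Because the condition is one-sided, simple explicit
functions $b$ suffice.  We need neither the glued profiles on boxes and trees
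nor the minimal Lipschitz extension of \cite{Gan}, and the case $p=2$ needs no
outside spectral estimate.
\end{enumerate}

After reviewing earlier work in Section~\ref{sec:related}, we prove the scalar
inequalities in Section~\ref{sec:prelim}.  Sections~\ref{sec:upper}
and~\ref{sec:lower} contain the bounds valid on all graphs, including
\eqref{eq:endpoint} and Gan's comparison of $p\ge2$ with $p=2$.  They are applied
to the three families in Sections~\ref{sec:boxes}--\ref{sec:expanders}, and
Section~\ref{sec:conclusion} lists what is still open.

\section{Related work}\label{sec:related}

The linear case $p=2$ was analyzed spectrally by Elboim, Peres, and Peretz
\cite{EPP}.  For general $p$, Amir, Nazarov, and Peres \cite{ANP} obtained upper
bounds from the expected decay of the energy; they also used monotonicity of the
dynamics and a quadratic slow profile on a segment.  Gan, Peres, and Zuo
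\cite{GPZ} treated frozen boundary values by comparison with superharmonic
profiles.  Their hitting-time lower bound at $p=2$ is a linear relative of our
barrier bound.

The closest work is \cite{Gan}, which to our knowledge contains the only earlier
proofs of the four results.  Besides the parameters $\lambda_p$ and $T_G$, we
take from it the route from $\Phi_p$ through $\lambda_p$ to the consensus time,
the martingale decomposition on boxes, and the use of coupon collecting.  The
H\"older step and the summation over subtrees in Theorem~\ref{thm:tree-gap}
follow its treatment of $p>2$.  Our barriers on boxes and trees are one-sided
versions of its slow profiles.

Several tools come from elsewhere.  Comparing exact local minimization with a
trial step toward the global minimizer is standard for subspace correction
methods; see Tai and Xu \cite{TX} and Jiang, Park, and Xu \cite{JPX}.
Lemma~\ref{lem:scalar}(b) is the refined Young inequality of Kittaneh and
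Manasrah \cite{KM} in different notation.  Estimates of this kind are familiar
in the numerical analysis of the $p$-Laplacian; see Lee and Park \cite{LP}.  The
moment induction in Lemma~\ref{lem:tensor} is of the type used by von Bahr and
Esseen \cite{vBE}.  Lemma~\ref{lem:extrapolation} is Matou\v{s}ek's extrapolation
argument \cite{Mat}, and its application to expanders is the usual $p$-Cheeger
inequality \cite{KeM}.  The squared distance is a standard test function in
tug-of-war games, for which see \cite{PSSW}.

\section{Preliminaries}\label{sec:prelim}

For every $p\in(1,\infty]$ we have $\min f\le Sf\le\max f$, and
$S(\alpha f+\beta)=\alpha Sf+\beta$ for all real $\alpha,\beta$.  Hence the
interval $[\min f_t,\max f_t]$ never grows, and the dynamics commute with affine
maps of the values.

For finite $p$, let $\varphi(a)=\sgn(a)|a|^{p-1}$.  The value $Sf(u)$ is the zero
of the strictly decreasing function $y\mapsto\sum_{v\sim u}\varphi(f(v)-y)$:
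\begin{equation}\label{eq:stationary}
 \sum_{v\sim u}\varphi\bigl(f(v)-Sf(u)\bigr)=0.
\end{equation}
Put
\begin{gather*}
 R(a,\xi)=|a+\xi|^p-|a|^p-p\varphi(a)\xi,\qquad
 \mu(a)=\varphi(a)-\varphi(a-1)>0,\\
 \sigma=\min\{1,p-1\},\qquad \gamma=\max\{0,p/2-1\},\\
 \theta=p-1-\gamma=\min\{p-1,p/2\}.
\end{gather*}

\begin{lem}[Three scalar inequalities]\label{lem:scalar}
There are $C_p$ and $Q=Q_p\ge e$ such that, for all $a,\xi\in\R$ and
$0<\eta\le1$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R(a,\xi)\le\eta|a|^p+C_p\eta^{-\gamma}|\xi|^p$;
\item $R(a,\xi)\ge\sigma\bigl(|a+\xi|^{p/2}-|a|^{p/2}\bigr)^2$;
\item $\varphi(a+\xi)-\varphi(a)\le\mu(a)\bigl(Q^{\xi+2}-1\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The case $a=0$ is clear, so by homogeneity take $a=1$.  The continuous
function $R(1,\xi)$ is $O(\xi^2)$ at zero and $O(|\xi|^p)$ at infinity.  For
$p\le2$ it is therefore at most $C|\xi|^p$, where $C=C_p$.  For $p>2$ it is at
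most $C\xi^2+C|\xi|^p$, and either $C\xi^2\le\eta$ or
$\xi^2\le(C/\eta)^\gamma|\xi|^p$.

(b) With $x=|a+\xi|$ and $y=|a|$, we have
$R(a,\xi)\ge x^p+(p-1)y^p-pxy^{p-1}$.  So it suffices that
\[
 (1-\sigma)x^p+(p-1-\sigma)y^p+2\sigma(xy)^{p/2}\ge pxy^{p-1}.
\]
The three coefficients on the left are nonnegative and sum to $p$, and this is
the weighted arithmetic--geometric mean inequality.

(c) The ratio $\mu(a+1)/\mu(a)$ is continuous and tends to $1$ as
$|a|\to\infty$, so it is bounded by some $Q\ge e$.  The claim is equivalent to
$\varphi(a+\xi)-\varphi(a-1)\le\mu(a)Q^{\xi+2}$.  If $\xi\le-1$, the left side is
nonpositive.  Otherwise it is at most
\[
 \sum_{j=0}^{\lceil\xi\rceil}\mu(a+j)
 \le\mu(a)\sum_{j=0}^{\lceil\xi\rceil}Q^j\le\mu(a)Q^{\xi+2}.\qedhere
\]
\end{proof}

\section{General upper bounds}\label{sec:upper}

\subsection{From the relaxation gap to consensus}

The first step is the usual one \cite{ANP,Gan}.

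\begin{prop}\label{prop:gap-time}
If $\lambda=\lambda_p(G)>0$, then
$\sT_p(G,\epsilon)\le C_pn\lambda^{-1}\log(n/\epsilon)$.
\end{prop}

\begin{proof}
Let $\lVert f_0\rVert_\infty\le1$.  The definition of $\lambda$ gives
$\lambda\le n$ and $\E\cE_p(f_{t+1})\le(1-\lambda/n)\E\cE_p(f_t)$.  Thus
$\E\cE_p(f_t)\le2^pn^2e^{-\lambda t/n}$.  If $\osc(f_t)>\epsilon$, then $f_t$
changes by more than $\epsilon/n$ across some edge.  By Markov's inequality,
\[
 \Pr(\tau_p(\epsilon;f_0)>t)\le\min\{1,Ae^{-\lambda t/n}\},
 \qquad A=n^2(2n/\epsilon)^p.
\]
The sum over $t\ge0$ is at most $1+(n/\lambda)(1+\log A)$.
\end{proof}

\subsection{A trial step}

\begin{thm}[Poincar\'e comparison]\label{thm:poincare}
Every $G$ satisfies $\lambda_p(G)\ge c_p\Phi_p(G)^{-1/\theta}$.
\end{thm}

\begin{proof}
Write $\Phi=\Phi_p(G)$, and shift $f$ by a constant so that
$\sum_u\deg(u)|f(u)|^p\le\Phi\,\cE_p(f)$.  Let $0<s\le1$ and
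$a_{uv}=f(u)-f(v)$.  The update at $u$ does at least as well as the trial value
$(1-s)f(u)$.  By Lemma~\ref{lem:scalar}(a) with $\eta=s/2$, there is $C=C_p$
such that
\begin{align*}
 \cD_p(f,u)
 &\ge\sum_{v\sim u}\bigl(|a_{uv}|^p-|a_{uv}-sf(u)|^p\bigr)\\
 &\ge\sum_{v\sim u}\Bigl(ps\,\varphi(a_{uv})f(u)-\frac s2|a_{uv}|^p
      -Cs^{1+\theta}|f(u)|^p\Bigr).
\end{align*}
Since $\varphi(a_{uv})f(u)+\varphi(a_{vu})f(v)=|a_{uv}|^p$, summing over $u$ gives
\[
 \sum_u\cD_p(f,u)\ge s\bigl(p-1-Cs^\theta\Phi\bigr)\cE_p(f).
\]
Take $s^\theta=(p-1)/(2C\Phi)$.  The inequality
$|x-y|^p\le2^{p-1}(|x|^p+|y|^p)$ shows that $\Phi\ge2^{1-p}$, so $s\le1$
provided $C$ was chosen large enough.
\end{proof}

\subsection{Changing the exponent}

The next lemma is needed only for expanders and for the comparison with $p=2$.

\begin{lem}[Extrapolation]\label{lem:extrapolation}
If $q\in\{1,2\}$ and $p\ge q$, then
$\Phi_p(G)^{1/p}\le(p/q)\,\Phi_q(G)^{1/q}$.
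\end{lem}

\begin{proof}
Shift a nonconstant $f$ so that $g=\sgn(f)|f|^{p/q}$ has degree-weighted median
zero if $q=1$, and degree-weighted mean zero if $q=2$.  The latter is possible
by the intermediate value theorem.  Then
\[
 N:=\sum_u\deg(u)|f(u)|^p=\sum_u\deg(u)|g(u)|^q\le\Phi_q(G)\cE_q(g).
\]
By the mean value theorem,
\[
 |g(u)-g(v)|\le(p/q)\,|f(u)-f(v)|\max\{|f(u)|,|f(v)|\}^{p/q-1}.
\]
H\"older's inequality now gives $\cE_q(g)\le(p/q)^q\cE_p(f)^{q/p}N^{1-q/p}$.
Hence $(N/\cE_p(f))^{q/p}\le(p/q)^q\Phi_q(G)$.
\end{proof}

\section{Lower-bound mechanisms}\label{sec:lower}

In this section $p\in(1,\infty]$.  Since $\sT_p(G,\epsilon)\ge\sT_p(G,1)$, it is
enough to bound the latter.

\subsection{Coupon collecting}

\begin{lem}\label{lem:coupon}
Every $G$ satisfies $\sT_p(G,1)\ge\frac14n\log n$.
\end{lem}

\begin{proof}
Choose $k=\lfloor n/2\rfloor$ disjoint pairs of vertices, and put the values $1$
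and $-1$ on each pair and $0$ on any remaining vertex.  The oscillation equals
$2$ as long as some pair is untouched.  The expected time to touch all pairs is
$\sum_{j=1}^kn/(2j)\ge\frac n2\log(k+1)$, and $k+1\ge\sqrt n$.
\end{proof}

\subsection{Barriers}

A \emph{barrier} is a profile $b$ with $\min b=0$ and $Sb\le b+1$.  For finite
$p$, the second condition is equivalent to
\begin{equation}\label{eq:barrier}
 \sum_{v\sim u}\varphi\bigl(b(v)-b(u)-1\bigr)\le0\qquad\text{for all }u\in V.
\end{equation}
For finite $p$, take $Q$ from Lemma~\ref{lem:scalar} and put $K=Q^3$, a constant
depending only on $p$.  For $p=\infty$, put $Q=e$ and $K=e\sqrt\Delta$.

\begin{lem}[Exponential linearization]\label{lem:linear}
For each barrier $b$ there are weights $k_{uv}\ge0$ with
$\sum_{v\sim u}k_{uv}\le K$ such that, for every profile $f$ and vertex $u$,
\[
 Q^{Sf(u)-b(u)}\le\sum_{v\sim u}k_{uv}\,Q^{f(v)-b(v)}.
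\]
\end{lem}

\begin{proof}
Write $x=Sf(u)-b(u)$ and $x_v=f(v)-b(v)$.  For finite $p$, let
$a_v=b(v)-b(u)-1$, so that $f(v)-Sf(u)=a_v+(x_v-x+1)$.  By
\eqref{eq:stationary}, \eqref{eq:barrier}, and Lemma~\ref{lem:scalar}(c),
\[
 0\le\sum_{v\sim u}\bigl[\varphi(a_v+x_v-x+1)-\varphi(a_v)\bigr]
 \le\sum_{v\sim u}\mu(a_v)\bigl(Q^{x_v-x+3}-1\bigr).
\]
This is the claim with $k_{uv}=Q^3\mu(a_v)/\sum_{z\sim u}\mu(a_z)$.

For $p=\infty$, let $z$ minimize $b$ among the neighbors of $u$.  Over these
neighbors, $\min f\le\min b+x_z$ and $\max f\le\max b+\max_vx_v$.  Hence
$x\le1+\frac12(x_z+\max_vx_v)$, and the arithmetic--geometric mean inequality
gives
\[
 e^x\le\frac e2\Bigl(\sqrt\Delta\,e^{x_z}
 +\frac1{\sqrt\Delta}\sum_{v\sim u}e^{x_v}\Bigr).\qedhere
\]
\end{proof}

The weights do not depend on $f$, which is what lets us take expectations.

\begin{thm}[Two-barrier lower bound]\label{thm:barrier}
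Let $b,b'$ be barriers with $b+b'\ge M>0$ on $V$.  Then the profile
$f_0=\min\{b,M\}$ satisfies
\[
 \sT_p(G,1)\ge\E\tau_p(M/2;f_0)\ge\frac{nM}{8K}.
\]
\end{thm}

\begin{proof}
The first inequality follows by mapping $[0,M]$ affinely onto $[-1,1]$.  For the
second, put $y_t=\max_u\E Q^{f_t(u)-b(u)}$.  We have $y_0\le1$ because
$f_0\le b$.  A given vertex is updated with probability $1/n$, independently of
the past, so Lemma~\ref{lem:linear} gives $y_{t+1}\le(1+K/n)y_t$.  Thus
$y_t\le Q^{Kt/n}$.  At a zero $o$ of $b$, Jensen's inequality yields
\[
 \E f_t(o)\le Kt/n.
\]
The process $M-f_t$ follows the same dynamics and starts below $b'$.  At a zero
$o'$ of $b'$ we therefore have $\E[M-f_t(o')]\le Kt/n$.

Let $\tau=\tau_p(M/2;f_0)$.  The variable $f_t(o)+M-f_t(o')$ is nonnegative, and
it is at least $M/2$ when $\tau\le t$.  Markov's inequality gives
$\Pr(\tau\le t)\le t/t_*$ with $t_*=nM/(4K)$, for integer $t\ge0$ and hence for
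real $t\ge0$.  So $\E\tau\ge\int_0^{t_*}(1-t/t_*)\,dt=t_*/2$.
\end{proof}

We record two consequences that are not needed for
\eqref{eq:box}--\eqref{eq:endpoint}.  The first answers
\cite[Open question~9.1]{Gan} for finite $p$, and the second is
\cite[Corollary~4.6]{Gan}.

\begin{cor}[Propagation]\label{cor:propagation}
If $f_0$ is nonconstant, $\psi>0$, and $\lVert Sf_0-f_0\rVert_\infty\le\psi$, then
\[
 \E\tau_p\bigl(\tfrac12\osc(f_0);f_0\bigr)\ge\frac{n\osc(f_0)}{8K\psi}.
\]
\end{cor}

\begin{proof}
Use $b=(f_0-\min f_0)/\psi$, $b'=(\max f_0-f_0)/\psi$, and $M=\osc(f_0)/\psi$.
Then $\min\{b,M\}=b$ is an affine image of $f_0$.
\end{proof}

\begin{cor}[Comparison with $p=2$]\label{cor:quadratic}
For $2\le p<\infty$,
\[
 \sT_p(G,\epsilon)\le C_p\log(n/\epsilon)\,\sT_2(G,\epsilon).
\]
\end{cor}

\begin{proof}
By Proposition~\ref{prop:gap-time}, Theorem~\ref{thm:poincare}, and
Lemma~\ref{lem:extrapolation}, the left side is at most
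$C_pn\Phi_2(G)\log(n/\epsilon)$.  When $p=2$, the operator $S$ is the simple
random walk matrix, and the Rayleigh principle provides a sign-changing $f$ with
$f-Sf=f/\Phi_2(G)$.  Corollary~\ref{cor:propagation} with
$\psi=\osc(f)/\Phi_2(G)$ gives $\sT_2(G,1)\ge c_2n\Phi_2(G)$.
\end{proof}

\subsection{The Lipschitz-learning endpoint}

\begin{thm}[Diameter lower bound]\label{thm:endpoint}
Every $G$ satisfies \eqref{eq:endpoint}.
\end{thm}

\begin{proof}
For any vertex $o$, the profile $b=\dist(o,\cdot)^2$ is a barrier.  Indeed,
$Sb(o)=1$.  At distance $k\ge1$ from $o$, the smallest neighboring value is
$(k-1)^2$ and the largest is at most $(k+1)^2$, so $Sb\le k^2+1$.  The barriers of
two vertices at distance $D$ have sum at least $D^2/2$ by the triangle
inequality.  Apply Theorem~\ref{thm:barrier}.
\end{proof}

\section{Boxes}\label{sec:boxes}

\subsection{The Poincar\'e constant}

\begin{lem}\label{lem:tensor}
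We have $\Phi_p([L]^d)\le C_pd^{1+\gamma}L^p$.
\end{lem}

\begin{proof}
Let $X$ be a uniform vertex and shift $f$ so that $\E f(X)=0$.  Consider the
martingale $N_i=\E[f(X)\mid X_1,\ldots,X_i]$ and its increments
$Z_i=N_i-N_{i-1}$.  Apply Lemma~\ref{lem:scalar}(a) with $a=N_{i-1}$, $\xi=Z_i$,
and $\eta=1/d$.  The linear term has mean zero, so
\[
 \E|N_i|^p\le(1+1/d)\,\E|N_{i-1}|^p+C_pd^\gamma\,\E|Z_i|^p.
\]
It follows that $\E|f(X)|^p\le eC_pd^\gamma\sum_i\E|Z_i|^p$.

Let $X^i$ be $X$ with its $i$th coordinate resampled.  Then
$Z_i=\E[f(X)-f(X^i)\mid X_1,\ldots,X_i]$.  By H\"older's inequality,
$|f(X)-f(X^i)|^p$ is at most $L^{p-1}$ times the energy of $f$ on the line through
$X$ in direction $i$.  That line is uniform among $n/L$ parallel lines, so
Jensen's inequality gives $\sum_i\E|Z_i|^p\le L^p\cE_p(f)/n$.  Finally,
$\sum_x\deg(x)|f(x)|^p\le2dn\,\E|f(X)|^p$.
\end{proof}

\subsection{Barriers on boxes}

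\begin{thm}[Consensus on boxes]\label{thm:box}
The bounds \eqref{eq:box} hold for all $d,L\ge2$.
\end{thm}

\begin{proof}
Since $n(d^{1+\gamma}L^p)^{1/\theta}=U_p(d,L)$, the upper bound follows from
Lemma~\ref{lem:tensor}, Theorem~\ref{thm:poincare}, and
Proposition~\ref{prop:gap-time}.  For the lower bound we apply
Theorem~\ref{thm:barrier} to a barrier $b$ and its reflection $b'$ through the
center of the box.

For $p\ge2$, take $b(x)=\sum_jx_j^2$.  The neighbor $x\pm e_j$ contributes
$\pm\varphi(2x_j)$ to \eqref{eq:barrier}.  These terms cancel if both neighbors
exist, and a lone term is nonpositive.  So $b$ is a barrier, and
$b+b'\ge d(L-1)^2/2\ge dL^2/8$.

For $p<2$, take $b(x)=\sum_{i=1}^{x_1}((d-1)i)^{1/(p-1)}$.  In
\eqref{eq:barrier}, direction $e_1$ contributes at most $(d-1)(x_1+1)$ and
direction $-e_1$ at most $-(d-1)x_1$; both bounds also hold when the neighbor is
missing.  There are at least $d-1$ other neighbors, and each contributes $-1$.  So
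$b$ is a barrier.  One of $x_1$ and $L-1-x_1$ is at least $L/4$, whence
$b+b'\ge c_pd^{1/(p-1)}L^{p/(p-1)}$.
\end{proof}

\section{Trees}\label{sec:trees}

\subsection{The relaxation gap}

\begin{thm}[Gap of a tree]\label{thm:tree-gap}
Every tree satisfies $\lambda_p(G)\ge\sigma/(3T_G)$.
\end{thm}

\begin{proof}
Take a root $r$ with $\max\delta_r=T_G$ and write $w=w_r$.  Fix a profile $f$.
For a vertex $u\ne r$ with parent $\hat u$, put
\[
 F(u)=\frac{|f(u)-f(\hat u)|^p}{2w(u)+1}.
\]
With $z$ ranging over the children of $u$, we claim that
\begin{equation}\label{eq:local}
 F(u)\le\sum_zF(z)+\sigma^{-1}\cD_p(f,u).
\end{equation}

Let $m=Sf(u)$.  For $v\sim u$, put $A_v=|f(u)-f(v)|^{p/2}$ and
$B_v=|m-f(v)|^{p/2}$.  Sum Lemma~\ref{lem:scalar}(b) over $v$, with $a=m-f(v)$ and
$\xi=f(u)-m$.  The linear terms cancel by \eqref{eq:stationary}, leaving
\begin{equation}\label{eq:squares}
 \cD_p(f,u)\ge\sigma\sum_{v\sim u}(A_v-B_v)^2.
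\end{equation}
Next, \eqref{eq:stationary} and H\"older's inequality give
\begin{align*}
 |m-f(\hat u)|^{p-1}&\le\sum_z|m-f(z)|^{p-1}\\
 &\le\Bigl(\sum_z\frac{B_z^2}{w(z)+1}\Bigr)^{(p-1)/p}
    \Bigl(\sum_z(w(z)+1)^{p-1}\Bigr)^{1/p}.
\end{align*}
By \eqref{eq:weight}, this says that
$B_{\hat u}^2/w(u)\le\sum_zB_z^2/(w(z)+1)$; at a leaf both sides vanish.  Now use
the Cauchy--Schwarz inequality $(x+y)^2/(\alpha+1)\le x^2/\alpha+y^2$, first on
the parent edge and then on each child edge:
\begin{align*}
 \frac{A_{\hat u}^2}{2w(u)+1}
 &\le\frac{B_{\hat u}^2}{2w(u)}+(A_{\hat u}-B_{\hat u})^2
 \le\sum_z\frac{B_z^2}{2w(z)+2}+(A_{\hat u}-B_{\hat u})^2\\
 &\le\sum_z\frac{A_z^2}{2w(z)+1}+\sum_{v\sim u}(A_v-B_v)^2.
\end{align*}
Together with \eqref{eq:squares}, this proves \eqref{eq:local}.

By \eqref{eq:local} and induction from the leaves, $\sigma F(u)$ is at most the
sum of $\cD_p(f,x)$ over the subtree rooted at $u$.  Since $2w+1\le3w$,
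\[
 \cE_p(f)\le3\sum_{u\ne r}w(u)F(u)
 \le\frac3\sigma\sum_x\delta_r(x)\cD_p(f,x)
 \le\frac{3T_G}\sigma\sum_x\cD_p(f,x).\qedhere
\]
\end{proof}

\begin{rem}
The constant $3$ can be lowered to $2$, the value obtained for $p=2$ in
\cite[Theorem~7.4]{Gan}.  If $u$ has children and
$N=(\sum_zw(z)^{p-1})^{1/(p-1)}$, then $w(z)+1\ge(1+1/N)w(z)$, so $w(u)\ge N+1$.
H\"older's inequality with the weights $w(z)$ therefore gives
$B_{\hat u}^2/(w(u)-1)\le\sum_zB_z^2/w(z)$.  The proof then runs with $2w-1$ in
place of $2w+1$; at a leaf, \eqref{eq:local} is just \eqref{eq:squares}.
\end{rem}

\subsection{Barriers on trees}

\begin{thm}[Consensus on trees]\label{thm:tree}
Every tree satisfies \eqref{eq:tree}.
\end{thm}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:tree-gap} and
Proposition~\ref{prop:gap-time}.  By Lemma~\ref{lem:coupon} and
Theorem~\ref{thm:barrier}, it remains to find two barriers whose sum is at least
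$T_G$.

For each vertex $r$, choose a component $W_r$ of $G-r$ in which $\delta_r$ attains
its maximum, and put
\[
 b_r=\max\delta_r-\delta_r\mathbf 1_{W_r}.
\]
Then $\min b_r=0$.  Outside $W_r$ we have $b_r=\max b_r\ge T_G$, and in particular
$Sb_r\le b_r$ there.  At $u\in W_r$, the sum in \eqref{eq:barrier} equals
\[
 (w_r(u)-1)^{p-1}-\sum_{z\text{ child of }u}(w_r(z)+1)^{p-1}.
\]
This is zero at a leaf and negative elsewhere, by \eqref{eq:weight}.  So $b_r$ is a
barrier.

Let each vertex $r$ mark the edge joining it to $W_r$.  There are $n$ vertices and
$n-1$ edges, so some edge $\{r,r'\}$ is marked by both of its endpoints.  Then
$W_r$ and $W_{r'}$ are the two sides of that edge.  Every vertex lies outside one
of them, so $b_r+b_{r'}\ge T_G$.
\end{proof}

\section{Conductance expanders}\label{sec:expanders}

\begin{thm}[Consensus on expanders]\label{thm:expander}
If $h(G)\ge h_0>0$, then \eqref{eq:expander} holds.
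\end{thm}

\begin{proof}
The lower bound is Lemma~\ref{lem:coupon}.  For the upper bound, let $f$ have
degree-weighted median zero.  Put $A_t=\{f>t\}$ for $t>0$ and $A_t=\{f<t\}$ for
$t<0$.  Each $A_t$ has at most half of the total volume, so
\[
 h_0\sum_u\deg(u)|f(u)|=h_0\int_\R\vol(A_t)\,dt
 \le\int_\R|\partial A_t|\,dt=\cE_1(f).
\]
Thus $\Phi_1(G)\le1/h_0$, and Lemma~\ref{lem:extrapolation} gives
$\Phi_p(G)\le(p/h_0)^p$.  Apply Theorem~\ref{thm:poincare} and
Proposition~\ref{prop:gap-time}.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

For finite $p$ and fixed tolerance, the bounds on boxes and trees now differ only
by the logarithm in Proposition~\ref{prop:gap-time}.  It cannot be dropped for all
trees: a star has $T_G=1$, and Lemma~\ref{lem:coupon} applies to it.  Part of each
question in \cite[Section~9]{Gan} remains open.

\begin{question}[The degree at the endpoint]
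Do Corollary~\ref{cor:propagation} at $p=\infty$ and the bound
\eqref{eq:endpoint} hold with $\sqrt\Delta$ replaced by an absolute constant?
\end{question}

\begin{question}[A matching upper bound]
Let $1<p<\infty$, $p\ne2$, and
$\kappa_p(G)=\inf\{\lVert Sf-f\rVert_\infty:\osc(f)=1\}$.
Corollary~\ref{cor:propagation} gives $\sT_p(G,1/2)\ge c_pn/\kappa_p(G)$ on every
graph.  Does the reverse inequality hold up to a power of $\log n$?
\end{question}

\end{document}
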